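# A sharp maximum principle for the pressure in porous medium flows with Riesz potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the pressure of the nonlocal porous medium equation $\partial_t u=\operatorname{div}(u\nabla p)$, $p=|x|^{2s-d}*u$, $0<s<d/2$, obeys a maximum principle. The supremum of $p$ is nonincreasing along all regular solutions if and only if $s\le1$ or an explicit inequality for the digamma function holds. In particular, the principle is true for $s\le2$ in every dimension, and it is true for all $s$ if and only if $d\le11$. For $s\ge1/2$, it extends to every bounded weak solution, and $\int uF(p)$ is a Lyapunov functional for every convex nondecreasing $F$. The proof writes $\partial_tp$ as a jump operator acting on $p$ minus a quadratic form, whose sign is computed by the Mellin transform. When the inequality is violated, we construct smooth data for which the maximal pressure increases.

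**AMS (MOS) Subject Classification:** 35B50, 35R11, 35Q49, 31B15.

## 1. Introduction

The subject of this paper is the pressure in the Cauchy problem

$$\partial_tu-\nu\Delta u=\operatorname{div}(u\nabla p)\quad\text{in }\mathbb R^d\times(0,T),\tag{1.1}$$

$$p=k*u,\qquad k(x):=|x|^{-\gamma},\qquad\gamma:=d-2s,\tag{1.2}$$

$$u(0)=u_0\quad\text{in }\mathbb R^d.\tag{1.3}$$

Here $u\ge0$ is a density, $\nu\ge0$ is a diffusivity, and $0<s<d/2$. The pressure $p$ is a positive multiple of $(-\Delta)^{-s}u$. For $s<1$ and $\nu=0$, this is the porous medium equation with fractional pressure of Caffarelli and Vázquez [6]. For $s=1$, it describes one species of charged particles moving in their own electric potential. Orders $s>1$ occur in the study of kernel discrepancy flows [7]. When $\nu=0$, the equation is the Wasserstein gradient flow of the energy

$$\mathcal E(u)=\frac12\int u\,p,$$

and it arises as a mean-field limit of Riesz particles [15].

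In the local porous medium equation, density and pressure are functions of each other and satisfy the same maximum principle. For (1.1)–(1.2), the comparison principle fails in general [6], and the known monotone quantities, apart from the energy, are expressed through the density. The Lebesgue norms of $u$ decrease, and $u$ becomes bounded instantly; see [6, 5, 2, 12] for $s<1$, [11, 16, 1] for $s=1$, and [8] for nonlinear mobilities. In one dimension, a comparison principle holds for the primitive of $u$ [3].

These results bound $\|p(t)\|_\infty$ by Lebesgue norms of $u_0$, but not by $\|p(0)\|_\infty$. Indeed, mass driven toward a point raises the potential there, so the following question is not decided by them:

> *Is the supremum of the pressure nonincreasing in time?*

For radial solutions with $s\ge1$, the answer is immediate, since all mass moves away from the point of maximal pressure. Without symmetry, we know of no earlier answer, even for $s=1$ and $d=3$. We answer the question for regular solutions and all $d$ and $s$. The answer is always affirmative when $d\le11$. When $d\ge12$, it is negative exactly on an interval of values of $s$.

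The proof uses three classical ideas in a new combination. First, we split $\partial_tp$ by means of the Euler operator $y\cdot\nabla-1$, as in the monotonicity formula of Weiss [18]. Second, we diagonalize the resulting quadratic form by spherical harmonics and the Mellin transform, as is done for Hardy inequalities in [9, 20]. Third, we symmetrize the remaining term, in the spirit of the treatment of the Cauchy integral by Melnikov and Verdera [13].

The results are stated in Section 2. Section 3 determines the sign of a ratio of Gamma functions. Section 4 derives a differential inequality for the pressure, and Section 5 draws its consequences. The counterexample is built in Section 6.

## 2. Statement of the problem and results

We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^d)$, and $C_0$ for the space of continuous functions vanishing at infinity. We put

$$\alpha:=2s,\qquad\beta:=\gamma+2,\qquad\lambda:=(1-2s)^+,\qquad\mathcal Z:=W^{2,1}(\mathbb R^d)\cap W^{2,\infty}(\mathbb R^d),$$

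so that $\alpha+\beta=d+2$. With $\psi:=\Gamma'/\Gamma$, we define for $s>1$

$$\Lambda(d,s):=\psi\Big(s-\frac12\Big)+\psi\Big(\frac{d+1}2-s\Big)-\psi\Big(\frac32\Big)-\psi\Big(\frac{d+1}2\Big).$$

The structural condition is

$$\text{either }\ s\le1,\qquad\text{or }\ s>1\ \text{ and }\ \Lambda(d,s)\le0.\tag{2.1}$$

We use two notions of solution. In both, $u$ is nonnegative and (1.1) holds in the sense of distributions.

- A *regular solution* belongs to $C([0,T];W^{2,1})\cap L^\infty(0,T;W^{2,\infty})$.
- For $\nu=0$ and $s\ge1/2$, a *weak solution* belongs to $L^\infty(0,T;L^1\cap L^\infty)$ and is continuous in time with values in distributions.

For $u\in\mathcal Z$ and $p=k*u$, we set

$$\mathcal B[u]:=-k*\operatorname{div}(u\nabla p),\qquad
\mathcal L[u](x):=\gamma\ \mathrm{p.v.}\!\int\big(u(y)+\lambda u(x)\big)\,\frac{p(x)-p(y)}{|x-y|^{\beta}}\,dy.\tag{2.2}$$

Thus $\partial_tp=\nu\Delta p-\mathcal B[u]$ along regular solutions. If $u\ge0$, then $\mathcal L[u]$ is a jump operator with nonnegative kernel acting on $p$. In particular, $\mathcal L[u]\ge0$ at every maximum point of $p$.

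**Theorem 2.1.** *Assume (2.1). Then $\mathcal B[u]\ge\mathcal L[u]$ in $\mathbb R^d$ for every $u\in\mathcal Z$. Hence the pressure of every regular solution satisfies*

$$\partial_tp-\nu\Delta p+\mathcal L[u]\le0.\tag{2.3}$$

**Theorem 2.2.** *Assume (2.1). Then $t\mapsto\|p(t)\|_\infty$ is nonincreasing along every regular solution, for any $\nu\ge0$. If $\nu=0$ and $s\ge1/2$, the same holds along every weak solution.*

**Theorem 2.3.** *Assume (2.1), $\nu=0$ and $s\ge1/2$. Let $F:\mathbb R\to\mathbb R$ be convex and nondecreasing. Then $t\mapsto\int u(t)F(p(t))$ is nonincreasing along every weak solution.*

The choice $F(r)=r$ gives the decay of the energy. The next result shows that (2.1) cannot be weakened.

**Theorem 2.4.** *Suppose that (2.1) fails, and let $\nu=0$. Then there is a regular solution with $u_0\in C_c^\infty(\mathbb R^d)$ such that, with $m:=\|p(0)\|_\infty$,*

$$\|p(t)\|_\infty>m\qquad\text{and}\qquad\int u(t)\,(p(t)-m)^+>0$$

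*for all small $t>0$. Thus the conclusions of Theorems 2.2 and 2.3 both fail.*

**Proposition 2.5.** *Condition (2.1) holds if $s\le2$, if $s\ge d/2-1$, or if $d\le11$. For $d\ge12$, it fails exactly on a nonempty interval $(s_d,\ d/2+1-s_d)$, where $s_d>2$ and $s_d\to2$ as $d\to\infty$.*

**Remark 2.6.** Theorem 2.2 gives the bound

$$\int_{B(x,r)}u(t)\le\|p(0)\|_\infty\,r^\gamma\qquad\text{for all }x,\ r,\ t,$$

which involves no Lebesgue norm of $u_0$. The maximum principle also passes to limits. If regular solutions $u_n$, with arbitrary diffusivities, converge weakly as measures at time $t$, then the limit satisfies $\|p(t)\|_\infty\le\liminf\|p_n(0)\|_\infty$, by lower semicontinuity of potentials.

For $s<1/2$, we cover only regular solutions and such limits. In that range, we prove neither Theorem 2.2 for arbitrary weak solutions nor Theorem 2.3.

We now list the tools that will be used. If $w\in L^1\cap L^\infty$, then $k*w\in C_0$ and

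$$\|k*w\|_\infty\le c\,\|w\|_1^{1-\gamma/d}\,\|w\|_\infty^{\gamma/d}.\tag{2.4}$$

If $s>1/2$, the same is true of $\nabla k*w$, with $\gamma+1$ in place of $\gamma$. If $s=1/2$, Plancherel's theorem gives $\|\nabla(k*w)\|_2\le c\|w\|_2$.

Next, let $Y$ be a spherical harmonic of degree $\ell$, extended to be homogeneous of degree zero. For $-\gamma<\operatorname{Re}z<0$,

$$k*\big(|\cdot|^{-d-z}\,Y\big)=K\,M_\ell(z)\,|\cdot|^{-\gamma-z}\,Y,\qquad
M_\ell(z):=\frac{\Gamma\big(\frac{\ell-z}2\big)\,\Gamma\big(\frac{\ell+\gamma+z}2\big)}{\Gamma\big(\frac{\ell+\alpha-z}2\big)\,\Gamma\big(\frac{\ell+d+z}2\big)},\tag{2.5}$$

where $K:=\pi^{d/2}\Gamma(s)/\Gamma(\gamma/2)$. This classical formula follows from the Fourier transform of homogeneous functions [17, Chap. IV, §4].

Finally, we need the Maria–Frostman principle [10, Theorem 1.10]: if $s\le1$, $w\ge0$, and $k*w\le m$ almost everywhere with respect to $w\,dx$, then $k*w\le m$ everywhere.

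The letter $c$ stands for positive constants that may change from one occurrence to the next. They never depend on the small parameters $\varepsilon$, $\delta$, $\rho$ introduced below.

## 3. An auxiliary result

For $\tau\in\mathbb R\setminus\{0\}$, define the even functions

$$q_\ell(\tau):=\tau\operatorname{Im}M_\ell(1+i\tau).$$

**Lemma 3.1.** *If (2.1) holds, then $q_\ell\ge0$ for every $\ell\ge0$. If $s>1$, then*

$$|q_0(\tau)|\le c\,\tau^2,\qquad\lim_{\tau\to0}\frac{q_0(\tau)}{\tau^2}=-\frac12\,|M_0(1)|\,\Lambda(d,s),\qquad M_0(1)\ne0.\tag{3.1}$$

*Proof.* Fix $\tau>0$, and let

$$P(x):=\frac{\tau}{x^2+\tau^2},\qquad\vartheta(x):=\arg(x+i\tau)=\int_x^\infty P(y)\,dy.$$

**The phase.** Put $\xi:=\ell-1+i\tau$. Since $\Gamma(\bar z)=\overline{\Gamma(z)}$, the number $M_\ell(1+i\tau)$ has the same argument as

$$\frac{\Gamma\big(\frac{\xi+\alpha}2\big)\Gamma\big(\frac{\xi+\beta}2\big)}{\Gamma\big(\frac{\xi}2\big)\Gamma\big(\frac{\xi+\alpha+\beta}2\big)}=\prod_{j\ge0}\frac{(\xi+2j)(\xi+\alpha+\beta+2j)}{(\xi+\alpha+2j)(\xi+\beta+2j)};$$

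see [19, §12.13] for this product. Hence $q_\ell(\tau)=\tau\,|M_\ell(1+i\tau)|\sin\Theta_\ell$, where

$$\Theta_\ell:=\sum_{j\ge0}D(\ell-1+2j),$$

$$D(x):=\vartheta(x)-\vartheta(x+\alpha)-\vartheta(x+\beta)+\vartheta(x+\alpha+\beta)=\int_x^{x+\alpha}\big(P(y)-P(y+\beta)\big)\,dy.$$

Since $\beta>2$, we have $|y|\le y+\beta$ for $y\ge-1$. Thus $D\ge0$ on $[-1,\infty)$, and $0\le\Theta_{\ell+2}\le\Theta_\ell$. The first assertion therefore reduces to $\Theta_0\le\pi$ and $\Theta_1\le\pi$.

**The case $s\le1$.** The open intervals $(\ell-1+2j,\ \ell-1+2j+\alpha)$ are disjoint. Hence $\Theta_\ell\le\int_{\mathbb R}P=\pi$.

**The case $s>1$.** Put $a:=\alpha-1$ and $b:=\beta-1$. Then $a,b>1$, $a+b=d$, and $d\ge3$. Introduce the counting functions

$$N_h(x):=\#\{j\ge0:\ h+2j<x\},\qquad n:=N_3-N_a-N_b+N_{d+1}.$$

The function $n$ is bounded and integer-valued, and it vanishes on $(-\infty,1]$. Since $\vartheta(-1)+\vartheta(1)=\pi$, we obtain

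$$\Theta_0=\pi+\int_0^\infty P(x)\,n(x)\,dx.\tag{3.2}$$

Similarly, $\Theta_1=\int_0^\infty P\,(N_0-N_\alpha-N_\beta+N_{d+2})\,dx$. The function in parentheses equals $2+n(x-1)$ for $x>2$, and equals $1$ for $0<x\le2$. Consequently,

$$\Theta_1\le\pi+\int_0^\infty P(x+1)\,n(x)\,dx.\tag{3.3}$$

The series expansion of $\psi$ gives

$$\int_0^\infty\frac{n(x)}{x^2}\,dx=\sum_{j\ge0}\Big(\frac1{3+2j}-\frac1{a+2j}-\frac1{b+2j}+\frac1{d+1+2j}\Big)=\frac{\Lambda(d,s)}2.\tag{3.4}$$

**A single change of sign.** Let $h:=\min\{a,b\}$. We make three observations.

- For $x\le h$, we have $n(x)\ge0$.
- For $x>d+1$, each counting function has the form $N_{h'}(x)=\lceil(x-h')/2\rceil$. Hence $n(x)<\frac12(a+b-d-4)+2=0$.
- For $h<x_1<x_2\le d+1$, the increment of $N_3$ between $x_1$ and $x_2$ exceeds that of $N_h$ by at most one, while $N_{d+1}$ vanishes at both points. Hence $n(x_2)\le n(x_1)+1$.

So, once $n$ has taken a negative value, it never takes a positive one. There is thus $x_*\ge h$ such that $n\ge0$ on $(0,x_*)$ and $n\le0$ on $(x_*,\infty)$.

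For $\ell\in\{0,1\}$, the function $\omega(x):=x^2P(x+\ell)$ is positive and increasing on $(0,\infty)$. By (3.2)–(3.4),

$$\Theta_\ell-\pi\le\int_0^\infty\omega(x)\,\frac{n(x)}{x^2}\,dx\le\omega(x_*)\,\frac{\Lambda(d,s)}2.$$

The right-hand side is nonpositive under (2.1), which proves the first assertion.

Finally, (3.2) and (3.4) show that $|\Theta_0-\pi|\le c\tau$ and that $(\Theta_0-\pi)/\tau\to\Lambda/2$ as $\tau\to0$. By Stirling's formula, $M_0(1+i\tau)$ is bounded in $\tau$, and $M_0(1)\neq0$ because $a>0$. This gives (3.1). ∎

**Proof of Proposition 2.5.** Since $\psi$ is increasing, $\Lambda<0$ whenever $s-\frac12\le\frac32$ or $\frac{d+1}2-s\le\frac32$. Moreover, $\Lambda(d,\cdot)$ is strictly concave and symmetric about $(d+2)/4$. Its maximum is

$$\Lambda_d:=2\psi(d/4)-\psi(3/2)-\psi\big((d+1)/2\big),$$

which increases with $d$, because $\psi'$ is decreasing. The values of $\psi$ at rational points give

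$$\Lambda_{11}=\pi-4\ln2-\frac{199}{420}<-0.1,\qquad\Lambda_{12}=4\ln2-\frac{9551}{3465}>0.016.$$

For fixed $s>2$, we have $\Lambda(d,s)\to\psi(s-\frac12)-\psi(\frac32)>0$ as $d\to\infty$. All the assertions follow. ∎

## 4. The inequality for the pressure

This section proves Theorem 2.1. By translation, it suffices to consider $x=0$. Assume first that $u\in C_c^\infty(\mathbb R^d)$ and $s\ne1/2$.

**Splitting.** Set

$$f(y):=p(0)-p(y),\qquad H(y):=y\cdot\nabla f(y)-f(y).$$

Then $H$ is bounded, and $H(y)=O(|y|^2)$ near the origin. We integrate by parts in the definition of $\mathcal B[u](0)$ on $\{|y|>\varepsilon\}$. By the divergence theorem, the boundary term is $O(\varepsilon^{\alpha})$. Therefore

$$\mathcal B[u](0)=\gamma\ \mathrm{p.v.}\!\int u\,\frac{y\cdot\nabla f}{|y|^\beta}=\gamma\int\frac{uH}{|y|^\beta}+\gamma\ \mathrm{p.v.}\!\int\frac{uf}{|y|^\beta}.$$

If $s<1/2$, then $\beta>d$, and another integration by parts yields

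$$\int\frac{H}{|y|^\beta}=(\beta-d-1)\ \mathrm{p.v.}\!\int\frac f{|y|^\beta}=\lambda\ \mathrm{p.v.}\!\int\frac f{|y|^\beta}.$$

Put $u_*:=u(0)$ if $s<1/2$, and $u_*:=0$ if $s>1/2$. In both cases,

$$\mathcal B[u](0)=\mathcal L[u](0)+\gamma\,\mathcal Q(u),\qquad\mathcal Q(u):=\int\frac{(u-u_*)\,H}{|y|^\beta}\,dy.\tag{4.1}$$

**Diagonalization.** For $t\in\mathbb R$ and $\omega\in S^{d-1}$, define

$$U(t,\omega):=e^{(\alpha-1)t}\big(u(e^t\omega)-u_*\big),\qquad G(t,\omega):=e^{-t}H(e^t\omega).$$

Both functions decay exponentially as $t\to\pm\infty$, and $\mathcal Q(u)=\iint UG\,dt\,d\omega$.

Let $Y$ belong to a real orthonormal basis of spherical harmonics, and let $\ell$ be its degree. Denote by $\varphi(r)$, $g(r)$, $h(r)$ the $Y$-components of $u$, $p$, $H$ on the sphere of radius $r$. Then

$$h(r)=g(r)-g(0)-rg'(r),\qquad h'(r)=-rg''(r).$$

By Fubini's theorem and (2.5), for $-\gamma<\operatorname{Re}z<0$,

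$$\int_0^\infty g\,r^{-z-1}\,dr=K\,M_\ell(z)\,\Phi(z),\qquad\Phi(z):=\frac1{z-\alpha}\int_0^\infty\varphi'\,r^{\alpha-z}\,dr.$$

Here we have rewritten $\int_0^\infty\varphi\,r^{\alpha-z-1}dr$ by parts. The function $\Phi$ is meromorphic for $\operatorname{Re}z<\alpha+1$.

We have $g^{(j)}(r)=O(r^{-\gamma-j})$ at infinity, so two integrations by parts give

$$\int_0^\infty g''\,r^{1-z}\,dr=z(z-1)\,K\,M_\ell(z)\,\Phi(z).$$

The left-hand side is holomorphic for $-\gamma<\operatorname{Re}z<2$. The identity therefore extends to the line $z=1+i\tau$, $\tau\ne0$. On this line,

$$\int_0^\infty h\,r^{-z-1}\,dr=-\frac1z\int_0^\infty g''\,r^{1-z}\,dr=(1-z)\,K\,M_\ell(z)\,\Phi(z).$$

The first integral is $\widehat G_Y(\tau)$, where $G_Y$ is the $Y$-component of $G$ and $\widehat w(\tau):=\int w(t)e^{-i\tau t}dt$. Likewise, $\Phi(1+i\tau)=\widehat U_Y(\tau)$. To see this, undo the integration by parts, using the primitive $\varphi$ if $\alpha>1$, and the primitive $\varphi-\varphi(0)$ if $\alpha<1$. Thus

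$$\widehat G_Y(\tau)=-i\tau\,K\,M_\ell(1+i\tau)\,\widehat U_Y(\tau),$$

and Parseval's identity yields

$$\mathcal Q(u)=\frac K{2\pi}\sum_Y\int_{\mathbb R}q_\ell(\tau)\,|\widehat U_Y(\tau)|^2\,d\tau.\tag{4.2}$$

Formulas (4.1) and (4.2) do not depend on (2.1). Under (2.1), Lemma 3.1 gives $\mathcal Q(u)\ge0$, that is, $\mathcal B[u](0)\ge\mathcal L[u](0)$.

**Conclusion.** For fixed $u\in C_c^\infty$, both sides of this inequality depend continuously on $s$. Letting $s\downarrow1/2$ covers the case $s=1/2$.

Now let $u\in\mathcal Z$. Choose $u_n\in C_c^\infty$ that are bounded in $\mathcal Z$ and converge to $u$ uniformly and in $W^{2,1}$. By (2.4), the potentials converge uniformly together with their first two derivatives, and $\mathcal B[u_n]\to\mathcal B[u]$ uniformly.

In the integrand of $\mathcal L[u_n](0)$, subtract on the unit ball the odd term $-(1+\lambda)u_n(0)\,y\cdot\nabla p_n(0)\,|y|^{-\beta}$. What remains there is bounded by $c|y|^{-\gamma}$. Outside the unit ball, we use the convergence in $L^1$, together with the fact that $\beta>d$ when $\lambda>0$. Hence $\mathcal L[u_n](0)\to\mathcal L[u](0)$, and Theorem 2.1 is proved. ∎

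**Remark 4.1.** For $s=1$, one has $4/M_\ell(1+i\tau)=(\ell+d-1+i\tau)(\ell-1-i\tau)$. Formula (4.2) then becomes

$$\mathcal Q(u)=\frac d{(d-2)\,|S^{d-1}|}\int\frac{H^2}{|y|^{d+2}}\,dy.$$

The right-hand side is the square that appears in the monotonicity formula of [18].

## 5. Maximum principle and Lyapunov functionals

We use the following elementary fact. Let $v:[0,T]\to C_0$ be nonnegative, and suppose that it is the indefinite integral of $\partial_tv\in L^1(0,T;C_0)$. Then $m(t):=\max v(t)$ is absolutely continuous, and for almost every $t$,

$$m'(t)=\partial_tv(x,t)\quad\text{at every maximum point $x$ of }v(t).\tag{5.1}$$

Indeed, the function $t'\mapsto m(t')-v(x,t')$ has a minimum at $t'=t$.

**Regular solutions.** By (1.1) and (2.4), we have $p\in C^1([0,T];C_0)$. At a maximum point of $p(t)$, both $-\Delta p$ and $\mathcal L[u]$ are nonnegative. Thus (2.3) and (5.1) prove the first part of Theorem 2.2.

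**Mollification.** From now on, $\nu=0$, $s\ge1/2$, and $u$ is a weak solution. In particular, $\lambda=0$. Let $J:=u\nabla p$, which belongs to $L^\infty(0,T;L^1)$. Denote by a subscript $\varepsilon$ the convolution in space with a standard mollifier. Then $u_\varepsilon(t)\in\mathcal Z$, $p_\varepsilon=k*u_\varepsilon$, and

$$\partial_tu_\varepsilon=\operatorname{div}(u_\varepsilon\nabla p_\varepsilon)+\operatorname{div}R_\varepsilon,\qquad R_\varepsilon:=J_\varepsilon-u_\varepsilon\nabla p_\varepsilon.$$

Set $(X,X'):=(L^\infty,L^1)$ if $s>1/2$, and $(X,X'):=(L^2,L^2)$ if $s=1/2$. The map $w\mapsto\nabla(k*w)$ is bounded from $L^1\cap L^\infty$ to $X$.

For each $t$, both $J_\varepsilon$ and $u_\varepsilon\nabla p_\varepsilon$ converge to $J$ in $X'$, and their norms are bounded uniformly in $t$ and $\varepsilon$. Hence

$$\int_0^T\|R_\varepsilon\|_{X'}\,dt\to0.\tag{5.2}$$

**Proof of Theorem 2.3.** Since $p$ is bounded, we may assume by approximation that $F\in C^2$. Put $w:=u_\varepsilon F'(p_\varepsilon)\ge0$. Differentiating and integrating by parts, we find

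$$\frac d{dt}\int u_\varepsilon F(p_\varepsilon)=-\int w\,|\nabla p_\varepsilon|^2-\int w\,\mathcal B[u_\varepsilon]-\int R_\varepsilon\cdot\big(F'(p_\varepsilon)\nabla p_\varepsilon+\nabla(k*w)\big).$$

The vector field in the last parentheses is bounded in $X$, uniformly in $t$ and $\varepsilon$. By (5.2), the last term tends to zero in $L^1(0,T)$.

For the second term, we apply Theorem 2.1 and exchange $x$ and $y$ in the truncated integrals. This gives

$$\int w\,\mathcal B[u_\varepsilon]\ge\frac\gamma2\iint u_\varepsilon(x)u_\varepsilon(y)\,\frac{\big(F'(p_\varepsilon(x))-F'(p_\varepsilon(y))\big)\big(p_\varepsilon(x)-p_\varepsilon(y)\big)}{|x-y|^\beta}\,dx\,dy\ge0.$$

For every $t$, we have $u_\varepsilon(t)\to u(t)$ in $L^1$ and $p_\varepsilon(t)\to p(t)$ uniformly. Integrating between two times and letting $\varepsilon\to0$ proves the theorem. ∎

**End of the proof of Theorem 2.2.** Suppose that $s>1/2$. Then

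$$\partial_tp_\varepsilon=-\mathcal B[u_\varepsilon]+k*\operatorname{div}R_\varepsilon.$$

The functions $R_\varepsilon$ are uniformly bounded. By (5.2) and the version of (2.4) for $\nabla k$, the last term tends to zero in $L^1(0,T;C_0)$. By Theorem 2.1, $\mathcal B[u_\varepsilon]\ge0$ at the maximum points of $p_\varepsilon$. We apply (5.1) to $p_\varepsilon$ and let $\varepsilon\to0$.

Suppose that $s=1/2$. Let $t_1<t_2$ and $m:=\|p(t_1)\|_\infty$. Theorem 2.3 with $F(r)=(r-m)^+$ shows that $p(t_2)\le m$ almost everywhere with respect to $u(t_2)\,dx$. The Maria–Frostman principle extends this bound to $\mathbb R^d$. ∎

## 6. Necessity of the structural condition

This section proves Theorem 2.4. We assume that $s>1$ and $\Lambda(d,s)>0$. By Proposition 2.5, it follows that $s>2$ and $\gamma>2$.

Let $\mathcal A$ be the set of even, nonnegative functions $u\in C_c^\infty(\mathbb R^d\setminus\{0\})$ whose potential satisfies

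$$f(y):=p(0)-p(y)>0\ \text{ for }y\ne0,\qquad D^2p(0)\ \text{ negative definite}.$$

For $u\in\mathcal A$, write

$$B(u):=\mathcal B[u](0),\qquad I(u):=\int\frac{uf}{|y|^\beta}>0.$$

By (4.1), $B=\gamma(\mathcal Q+I)$. Our aim is to find $u\in\mathcal A$ with $B(u)<0$. We first make $\mathcal Q$ negative. We then shrink $I$ by gathering the mass into thin radial needles, an operation that hardly changes $\mathcal Q$.

**A radial starting point.** Take $\chi\in C_c^\infty(\mathbb R)$ with $\chi\ge0$ and $\chi\not\equiv0$, and set

$$u^0(y):=|y|^{1-\alpha}\,\chi(\varepsilon\ln|y|).$$

Only $\ell=0$ contributes to (4.2). By (3.1) and dominated convergence,

$$\frac{\mathcal Q(u^0)}\varepsilon=c\int\frac{q_0(\varepsilon\xi)}{\varepsilon^2}\,|\widehat\chi(\xi)|^2\,d\xi\ \longrightarrow\ -c\,\Lambda(d,s)\int\xi^2\,|\widehat\chi(\xi)|^2\,d\xi<0.$$

We fix $\varepsilon$ such that $\mathcal Q(u^0)<0$. The potential of $u^0$ is radial and strictly superharmonic, since $\Delta k=-\gamma(\alpha-2)|x|^{-\beta}$. Hence $u^0\in\mathcal A$.

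**A needle.** Let $\eta_1$ and $\eta_2$ be even, smooth, compactly supported probability densities on $\mathbb R$ and $\mathbb R^{d-1}$. For $L>0$, put

$$\eta(y):=L^{-1}\eta_1(y_1/L)\,\eta_2(y'),\qquad y=(y_1,y'),$$

and define

$$S:=\max(k*\eta),\qquad E:=\int(\eta*\eta)\,k,\qquad E_1:=\int(\eta*\eta)(w)\,k(w)\,\frac{w_1^2}{|w|^2}\,dw.$$

Since $1<\gamma<d$, dominated convergence applies to $LE$ and $LE_1$ as $L\to\infty$. It gives

$$\frac{E_1}E\ \longrightarrow\ \frac{\int_{\mathbb R}t^2(1+t^2)^{-\gamma/2-1}dt}{\int_{\mathbb R}(1+t^2)^{-\gamma/2}dt}=\frac1\gamma,$$

where the last equality follows by integrating by parts. Therefore

$$\theta:=\frac\gamma2\Big(\frac{(\gamma+2)E_1}E-1\Big)\ \longrightarrow\ 1.$$

We fix $L$ so large that $\theta>0$ and

$$B(u^0)-\gamma\theta I(u^0)=\gamma\,\mathcal Q(u^0)+\gamma(1-\theta)\,I(u^0)<0.\tag{6.1}$$

Finally, we set $\kappa:=E/(2S)\in(0,1/2]$.

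**Lemma 6.1.** *For every $u\in\mathcal A$, there are functions $u^\delta\in\mathcal A$, defined for small $\delta>0$, such that, as $\delta\to0$,*

$$I(u^\delta)\to(1-\kappa)\,I(u),\qquad B(u^\delta)\to B(u)-\gamma\theta\kappa\,I(u).\tag{6.2}$$

*Proof.* Tile $\mathbb R^d$ by cubes $C_j$ of side $\delta$, centered at the points $x_j:=\delta j$, $j\in\mathbb Z^d$. Put $m_j:=\delta^du(x_j)$. Whenever $m_j>0$, define $r_j$ by

$$m_j\,r_j^{-\gamma}\,S=\tfrac12f(x_j),$$

and choose a rotation $O_j$ such that $O_je_1$ is parallel to $x_j$ and $O_{-j}=O_j$. Set

$$u_j(y):=m_j\,r_j^{-d}\,\eta\big(O_j^{-1}(y-x_j)/r_j\big),\qquad u^\delta:=\sum_ju_j,$$

with $u_j:=0$ if $m_j=0$.

Since $f$ has a positive lower bound on the support of $u$, we have $r_j\le c\,\delta^{d/\gamma}=o(\delta)$. So, for small $\delta$, each $u_j$ is supported in the ball $B(x_j,\delta/4)$. The functions $u^\delta$ are even and smooth. They are supported in a fixed compact annulus away from the origin, and they converge to $u$ weakly as measures. By construction,

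$$0\le k*u_j\le\tfrac12f(x_j),\qquad\int u_j\,(k*u_j)=\kappa\,m_jf(x_j)\qquad\text{whenever }m_j>0.\tag{6.3}$$

**The potential.** For $y\in C_j$, let $\widetilde p^{\,\delta}(y):=\sum_{i\ne j}(k*u_i)(y)$. If $i\ne j$ and $z\in\operatorname{supp}u_i$, then $|y-z|\ge|y-x_i|/2\ge\delta/4$. Hence, for $\rho\ge\delta$,

$$\sum_{i\ne j,\ |x_i-y|\le\rho}(k*u_i)(y)\le c\sum_{i\ne j,\ |x_i-y|\le\rho}\delta^d\,|x_i-y|^{-\gamma}\le c\,\rho^{\alpha}.\tag{6.4}$$

Away from its singularity, $k$ is bounded and Lipschitz. Together with weak convergence, (6.4) therefore shows that

$$\widetilde p^{\,\delta}\to p\quad\text{uniformly in }\mathbb R^d.\tag{6.5}$$

Let $p^\delta:=k*u^\delta$. On a small ball about the origin, $p^\delta\to p$ in $C^2$. Since $p^\delta$ is even, the origin is a nondegenerate maximum point of $p^\delta$, and the only maximum point in that ball.

Outside the ball, $f$ has a positive lower bound. By (6.3), (6.5) and the uniform continuity of $f$,

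$$p^\delta(0)-p^\delta(y)\ge\tfrac12f(y)-o(1)>0$$

there. Thus $u^\delta\in\mathcal A$ for small $\delta$. The same formulas give

$$I(u^\delta)=\int u^\delta\,\frac{p^\delta(0)-\widetilde p^{\,\delta}}{|y|^\beta}-\sum_j\int\frac{u_j\,(k*u_j)}{|y|^\beta}\ \longrightarrow\ I(u)-\kappa I(u).$$

**The functional $B$.** Since $\nabla k$ is odd and locally integrable,

$$B(u^\delta)=\frac12\iint u^\delta(y)\,u^\delta(z)\,A(y,z)\,dy\,dz,\qquad A(y,z):=\big(\nabla k(y)-\nabla k(z)\big)\cdot\nabla k(y-z),$$

and the same formula holds for $u$. On the annulus, $A$ is continuous off the diagonal, and $|A(y,z)|\le c\,k(y-z)$. By (6.4) and weak convergence, the total contribution of the pairs $(u_i,u_j)$ with $i\ne j$ tends to $B(u)$.

If $y$ and $z$ both lie in $\operatorname{supp}u_j$ and $e:=(y-z)/|y-z|$, then, uniformly in $j$,

$$A(y,z)=-\gamma\,k(y-z)\,\big(e\cdot D^2k(x_j)\,e+o(1)\big),$$

where

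$$e\cdot D^2k(x)\,e=\frac{\gamma}{|x|^{\beta}}\Big((\gamma+2)\frac{(e\cdot x)^2}{|x|^2}-1\Big).$$

The pairs with $i=j$ therefore contribute

$$-\frac{\gamma^2}2\sum_j\frac{m_j^2\,r_j^{-\gamma}}{|x_j|^\beta}\,\big((\gamma+2)E_1-E\big)+o(1)=-\gamma\theta\kappa\sum_j\frac{m_jf(x_j)}{|x_j|^\beta}+o(1).$$

This tends to $-\gamma\theta\kappa I(u)$, and the lemma is proved. ∎

**Iteration.** By (6.2), the quantity $B-\gamma\theta I$ is preserved in the limit $\delta\to0$. In view of (6.1), we can fix $b_0>0$ with $B(u^0)-\gamma\theta I(u^0)<-b_0$. Applying Lemma 6.1 repeatedly, each time with a sufficiently small $\delta$, we obtain functions $u^n\in\mathcal A$ such that

$$B(u^n)-\gamma\theta I(u^n)<-b_0,\qquad I(u^n)\le(1-\kappa/2)^n\,I(u^0).$$

Hence $B(u^n)<0$ for some $n$.

**Conclusion.** Let $\zeta\in C_c^\infty(\mathbb R^d)$ be radial and nonnegative, with $\zeta(0)>0$, and put $u_0:=u^n+\sigma\zeta$. The potential of $\zeta$ is radial and superharmonic, so $k*u_0$ attains its maximum $m$ at the origin. For small $\sigma>0$, we still have $\mathcal B[u_0](0)<0$.

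The datum $u_0$ generates a regular solution on a short time interval. Indeed, $D^2k$ is locally integrable, so $\|\nabla(k*w)\|_{C^{j+1}}\le c\,\|w\|_{C^j}$ for all $w$ supported in a fixed ball. Solve the linear equations

$$\partial_tv_{i+1}=\operatorname{div}\big(v_{i+1}\nabla(k*v_i)\big),\qquad v_{i+1}(0)=u_0,$$

by characteristics. For small $T$, the iterates are nonnegative, supported in a fixed ball, and bounded in $C^3$, and the iteration is a contraction in the uniform norm. Their limit is the required solution.

For this solution, $\partial_tp=-\mathcal B[u_0](0)>0$ and $u=u_0(0)>0$ at the point $x=0$, $t=0$. Thus, for small $t>0$, both $p(t)>m$ and $u(t)>0$ hold in a neighborhood of the origin. This proves Theorem 2.4. ∎
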